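\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Generating polar Grassmannians by Pascal's rule]
{Generating the unitary and symplectic Grassmannians by Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blok and Cooperstein that the polar
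$k$-Grassmannian of $\SU_{2n}(\FF)$, $\FF\ne\FF_4$, has generating rank
$\binom{2n}{k}$. The dual polar spaces ($k=n$), which the original proof takes
from earlier papers, are included. The main step is an induction on hyperplanes
in the geometry of hyperbolic lines. The same argument gives Blok's formula
$\binom{2n}{k}-\binom{2n}{k-2}$ for $\Sp_{2n}(\FF)$, $\Char(\FF)\ne2$.
\end{abstract}

\maketitle

\noindent Keywords: polar Grassmannian, dual polar space, hyperbolic line,
generating rank.\\
AMS subject classification: Primary 51A50; Secondary 51A45.

\section{Introduction}

A generating set of a point-line geometry bounds the dimension of every
projective embedding of that geometry. Finding a small one is therefore a
standard way to show that a given embedding is as large as possible.

For the unitary and symplectic polar Grassmannians this was done in stages. The
polar spaces are generated by the points of an
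apartment~\cite{BlBr,CoSh,BlCo}, except in the symplectic case in characteristic
$2$. The dual polar spaces were treated by Cooperstein~\cite{Co97,Co98} over
finite fields and by De Bruyn and Pasini~\cite{DePa} over infinite ones.
Blok~\cite{Bl} settled the remaining symplectic Grassmannians, and Blok and
Cooperstein~\cite{BlCo} the unitary ones. Later, Cardinali, Giuzzi and
Pasini~\cite{CGPgen} passed by means of hyperplanes to Hermitian forms of
positive anisotropic defect, quoting the case of defect zero. In this note we
prove the following two results from first principles.

\begin{theorem}[Blok and Cooperstein~\cite{BlCo}]\label{thm:unitary}
Let $1\le k\le n$, and suppose that $\FF\ne\FF_4$ or $k=1$. For a
non-degenerate Hermitian form of Witt index $n$ on $\FF^{2n}$, the generating
rank of the Grassmannian of totally isotropic $k$-spaces is $\binom{2n}{k}$.
\end{theorem}

\begin{theorem}[Blok~\cite{Bl}]\label{thm:symplectic}
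Let $1\le k\le n$, and suppose that $\Char(\FF)\ne2$. For a non-degenerate
alternating form on $\FF^{2n}$, the generating rank of the Grassmannian of
totally isotropic $k$-spaces is $\binom{2n}{k}-\binom{2n}{k-2}$.
\end{theorem}

The proof in~\cite{BlCo} is an induction whose base, for every $k\ge2$, is the
theorem on dual polar spaces from~\cite{Co97,Co98,DePa}. It also uses a
twelve-case analysis of the line-Grassmannian and the irreducibility of the
exterior powers under the unitary group. We need none of these. Our only outside
tools are Witt's theorem with its usual consequences, and the generation of
$\SL_2$ by elementary matrices.

The idea is to regard the dual polar space as one member of the family of
\emph{hyperbolic} Grassmannians $\Delta_k(V)$, in which $V$ may have odd
dimension. Within this family one can lower the dimension by one at a time. If
$U$ is a suitable hyperplane of $V$ and $\dim V>2k$, then $\Delta_k(V)$ is
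generated by $\Delta_k(U)$ and one point above each generator of
$\Delta_{k-1}(U)$. This is Pascal's rule. In the unitary case with $\dim V=2k$,
two points above each generator suffice, and this is the identity
$\binom{2k}{k}=2\binom{2k-1}{k-1}$.

Several ingredients have precedents. Hyperbolic lines were used alongside
isotropic ones by Blok~\cite{Bl} in the symplectic case. The principle of
Lemma~\ref{lem:full}, applied to points of the polar space, underlies the work
on dual polar spaces in~\cite{Co97,Co98,DePa}. Lemma~\ref{lem:point} is a
geometric relative of the classical generation of these groups by
transvections~\cite{Di,Ta}. The passage to $k<n$ in
Proposition~\ref{prop:iso} follows the construction of~\cite{BlCo}, with the
case analysis replaced by a short argument on hyperbolic pairs.

Section~\ref{sec:prelim} introduces the geometries and deals with $k=1$.
Section~\ref{sec:emb} gives the lower bound. Section~\ref{sec:ext} contains the
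two lemmas that drive the induction, and Section~\ref{sec:gen} builds the
generating sets.

\section{Preliminaries}\label{sec:prelim}

A set of points of a point-line geometry is a \emph{subspace} if it contains
every line that it meets in two points. A set \emph{generates} the geometry if
it lies in no proper subspace. The \emph{generating rank} is the least size of
such a set.

\subsection*{Forms}
Let $\lambda\mapsto\bar\lambda$ be an automorphism of the field $\FF$, of order
two in the unitary case and trivial in the symplectic case, and let $\KK$ be its
fixed field. The conditions $\FF\ne\FF_4$ (unitary) and $\FF\ne\FF_2$
(symplectic) both read $|\KK|>2$. We multiply a Hermitian form by a scalar
$\delta\ne0$ with $\bar\delta=-\delta$, which does not affect the geometry. In
both cases the form is then linear in its first argument and satisfies
\[
(y,x)=-\overline{(x,y)}.
\]
We write t.i.\ for totally isotropic and put $\Rad V=V\cap V^\perp$. A
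\emph{hyperbolic pair} consists of isotropic vectors $e,f$ with $(e,f)=1$, and
its span is a \emph{hyperbolic plane}. A \emph{hyperbolic basis} is a basis
made of mutually orthogonal hyperbolic pairs.

Call a space $V$ of dimension $N$ \emph{split} if it is the orthogonal sum of
$\lfloor N/2\rfloor$ hyperbolic planes and, for odd $N$, a $1$-space, which in
the unitary case must be non-isotropic. Thus $\Rad V=0$ unless $V$ is symplectic
of odd dimension. From now on $V$ is split of dimension $N$, and $\cP_k(V)$ is
the set of t.i.\ $k$-spaces of $V$ that meet $\Rad V$ trivially. The following
facts are standard (see~\cite{Di,Ta}).
\begin{itemize}
\item[(F1)] The orthogonal complement of a hyperbolic plane is split. For
$A\in\cP_j(V)$, the space $V_A=A^\perp/A$ is split of dimension $N-2j$. The map
$X\mapsto X/A$ identifies the members of $\cP_k(V)$ containing $A$ with
$\cP_{k-j}(V_A)$.
\item[(F2)] If $N\ge2$, the members of $\cP_1(V)$ span $V$.
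\item[(F3)] If $N\ge1$, then $V$ has a split hyperplane $U$. Such a $U$ is
non-degenerate, except when $V$ is symplectic and $N$ is even; then $U=e^\perp$
and $\Rad U=\spn e$ for some $e\ne0$. For $A\in\cP_j(U)$, the space $U_A$ is a
split hyperplane of $V_A$.
\end{itemize}

\subsection*{The hyperbolic and isotropic Grassmannians}
For $2k\le N$, the \emph{hyperbolic Grassmannian} $\Delta_k(V)$ has point set
$\cP_k(V)$. Each $A\in\cP_{k-1}(V)$ and each hyperbolic plane
$H\subseteq A^\perp$ determine a line
\[
\ell(A,H)=\{A+P\mid P\in\cP_1(H)\}.
\]

For $N=2n$, the geometry in the two theorems is denoted $\Gamma_k(V)$. It also
has point set $\cP_k(V)$. If $k<n$, its lines are the sets
$\{X\in\cP_k(V)\mid A\subset X\subset B\}$, where $A\subset B$ are t.i.\ of
dimensions $k-1$ and $k+1$. If $k=n$, a line consists of all points containing a
given $A\in\cP_{n-1}(V)$. Since $V_A$ is then a hyperbolic plane,
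\[
\Gamma_n(V)=\Delta_n(V).
\]
For $k=0$ both geometries are a single point.

By (F1), the points containing $A\in\cP_j(V)$ form a copy of
$\Delta_{k-j}(V_A)$ or $\Gamma_{k-j}(V_A)$, called the \emph{residue} of $A$.
Given a subspace $\cS$ of either geometry, we say that $A$ is \emph{full} if its
residue lies in $\cS$; the term comes from~\cite{BlPa}.

Put $d(N,k)=\binom Nk$ in the unitary case and
$d(N,k)=\binom Nk-\binom N{k-2}$ in the symplectic case. Then
\begin{equation}\label{eq:pascal}
d(N,k)=d(N-1,k)+d(N-1,k-1).
\end{equation}
For $k\ge1$ we also have
\begin{equation}\label{eq:middle}
d(2k,k)=
\begin{cases}
2\,d(2k-1,k-1)&\text{(unitary)},\\
d(2k-2,k-1)+d(2k-1,k-1)&\text{(symplectic)},
\end{cases}
\end{equation}
the second because $d(2k-2,k)=0$ in the symplectic case.

The next proposition is known~\cite{BlBr,CoSh,BlCo}. We include a direct proof.

\begin{proposition}\label{prop:frame}
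Let $N=2n\ge4$, with $\Char(\FF)\ne2$ in the symplectic case. Then the $2n$
points of any hyperbolic basis $\{e_i,f_i\}$ generate $\Gamma_1(V)$.
\end{proposition}

\begin{proof}
Let $\cS$ be the subspace they generate. It is also generated by the points of
the t.i.\ spaces $L=\spn{e_1,\dots,e_n}$ and $L'=\spn{f_1,\dots,f_n}$, so it is
invariant under the group $G\cong\GL(L)$ of isometries stabilizing $L$ and $L'$.

Let $x+y\ne0$ be isotropic, with $x\in L$ and $y\in L'$. Then $c=(x,y)$ lies in
$\KK$. If $c=0$, then $\spn{x,y}$ is t.i.\ and $\spn{x+y}\in\cS$. If $c\ne0$,
then $L=\spn x\oplus(L\cap y^\perp)$, so $G$ is transitive on the pairs $(x,y)$
with this value of $c$. It is therefore enough to treat one such pair. Our
hypothesis allows us to write $c=\lambda+\bar\lambda$. Take
$x=\lambda e_1+\bar\lambda e_2$ and $y=f_1+f_2$. Then
\[
x+y=(\lambda e_1+f_2)+(f_1+\bar\lambda e_2),
\]
and the two summands are orthogonal and span points of $\cS$.
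\end{proof}

\section{Embeddings}\label{sec:emb}

The Grassmann embedding sends $X\in\cP_k(V)$ to the $1$-space $\ext kX$ of
$\ext kV$. Let $E_k(V)$ be the span of these $1$-spaces. The points of a line of
either geometry lie between a $(k-1)$-space and a $(k+1)$-space, so their images
lie in the span of any two of them. Hence
\begin{equation}\label{eq:lower}
\text{the generating rank is at least }\dim E_k(V).
\end{equation}
The dimension of $E_k(V)$ is known~\cite{BlCo,CGPemb,De09}. The inequality that
we need follows quickly from \eqref{eq:pascal} and \eqref{eq:middle}.

\begin{proposition}\label{prop:lower}
If $0\le 2k\le N$, then $\dim E_k(V)\ge d(N,k)$.
\end{proposition}

\begin{proof}
We use induction on $N$ and may assume $k\ge1$. Take a split hyperplane $U$ and
a vector $z\notin U$, so that
\[
\ext kV=\ext kU\oplus\bigl(\ext{k-1}U\wedge z\bigr).
\]
By (F2) applied to $V_A$, every $A\in\cP_{k-1}(U)$ lies in some $X\in\cP_k(V)$
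with $X\not\subseteq U$. So the projection of $E_k(V)$ to the second summand
contains $E_{k-1}(U)\wedge z$. If $N>2k$, the kernel of this projection contains
$E_k(U)$, and \eqref{eq:pascal} finishes the proof. If $N=2k$ and $V$ is
symplectic, write $U=W\perp\spn e$. The kernel contains $E_{k-1}(W)\wedge e$,
and we use \eqref{eq:middle}.

Finally let $N=2k$ with $V$ unitary. For any non-isotropic $z$, the hyperplane
$U=z^\perp$ is split. If $A\in\cP_{k-1}(U)$, then $z\in A^\perp$, so (F2) gives
$\ext{k-1}A\wedge z\subseteq E_k(V)$. By induction $E_{k-1}(U)=\ext{k-1}U$, so
$E_k(V)$ contains $\ext{k-1}U\wedge z=\ext{k-1}V\wedge z$. Letting $z$ run
through an orthogonal basis gives $E_k(V)=\ext kV$.
\end{proof}

\section{Two extension results}\label{sec:ext}

The first lemma carries fullness along hyperbolic lines. The second shows that
one additional point is enough to fill a residue.

\begin{lemma}\label{lem:full}
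Let $k\ge1$ and let $\cS$ be a subspace of $\Delta_k(V)$. Then the full members
of $\cP_{k-1}(V)$ form a subspace of $\Delta_{k-1}(V)$.
\end{lemma}

\begin{proof}
Let $D+P_1$ and $D+P_2$ be distinct full points of a line $\ell(D,H)$, and let
$X\in\cP_k(V)$ contain a point $D+P$ of that line. Since $X$ is orthogonal to
$P$ but not to $H$, the space $Y=X\cap H^\perp$ is a hyperplane of $X$, with
$D\subseteq Y$ and $X=Y+P$. The line $\ell(Y,H)$ contains the points $Y+P_1$ and
$Y+P_2$ of $\cS$, and it contains $X$. Hence $X\in\cS$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $|\KK|>2$ and $N\ge3$, and let $U$ be a split hyperplane of $V$. Then
$\cP_1(U)$ and any one point not in $U$ generate $\Delta_1(V)$.
\end{lemma}

\begin{proof}
Choose $z\notin U$, with $z\perp U$ if $U$ is non-degenerate. The points not in
$U$ correspond to the elements of
\[
\Sigma=\{u\in U\mid\spn{z+u}\in\cP_1(V)\}.
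\]
Call $u,v\in\Sigma$ \emph{adjacent} if $(z+u,z+v)\in\KK^*$ and
$u-v\notin\Rad U$. In that case $\spn{z+u,z+v}$ is a hyperbolic plane, and it
contains $\spn{u-v}\in\cP_1(U)$. A subspace containing $\cP_1(U)$ therefore
contains both of $\spn{z+u}$ and $\spn{z+v}$ or neither. So we obtain all points
not in $U$ once we show that the graph $\Sigma$ is connected. The only other
point that can be missing is $\Rad U=\spn e$, when $U$ is degenerate, and it
lies on the line through $\spn z$ and $\spn{z+e}$.

\emph{The unitary case.} Put $c=-(z,z)$, so that $\bar c=-c\ne0$. Then
$\Sigma=\{u\in U\mid(u,u)=c\}$, and adjacency means $(u,v)\in c+\KK^*$.

First, $\Sigma\cap H$ is connected for every hyperbolic plane $H\subseteq U$.
Indeed, let $e,f$ be a hyperbolic pair in $H$. For $u=ae+bf$ we have
$(u,u)=a\bar b-b\bar a$, which is an alternating $\KK$-bilinear function of
$a,b\in\FF$. As $\dim_\KK\FF=2$, the pairs $a,b$ giving the value $c$ are
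$\KK$-bases of $\FF$, and any two differ by an element of $\SL_2(\KK)$. They are
thus related by a sequence of operations $a\mapsto a+tb$ and $b\mapsto b+ta$
with $t\in\KK^*$. Such an operation replaces $u$ by a vector $v$ with
$(v,u)=c+tb\bar b$ or $(v,u)=c-ta\bar a$, that is, by a neighbour of $u$. This
settles $N=3$.

Now let $N\ge4$ and $u,v\in\Sigma$. The space $U\cap u^\perp$ is the orthogonal
complement of the hyperbolic plane $\spn{z,u}$, so it is spanned by isotropic
vectors. Hence it contains an isotropic $p\ne0$, and if $v\notin\spn u$ we can
arrange that $(p,v)=1$.

Suppose that $u$ and $v$ are neither proportional nor orthogonal. Since
$|\KK|>2$, there is $t\in\KK^*$ with $c+t\ne0$. Put $\alpha=(c+t)/(v,u)$ and
$h=\alpha(v+\gamma p)$, where $\gamma\in\FF$. Then
\[
(h,u)=c+t,\qquad (h,h)=\alpha\bar\alpha\,(c+\gamma-\bar\gamma).
\]
The map $\gamma\mapsto\gamma-\bar\gamma$ sends $\FF$ onto $\KK c$, so we can
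choose $\gamma$ with $(h,h)=c$. Then $h$ is adjacent to $u$, and it is connected
to $v$ inside the hyperbolic plane $\spn{v,p}$. If instead $u$ and $v$ are
proportional or orthogonal, then $u+p\in\Sigma$ is neither proportional nor
orthogonal to either of them, so it is connected to both.

\emph{The symplectic case.} Any $u,v\in\Sigma$ have a common neighbour. If $N$
is odd, then $\Sigma=U\setminus\{0\}$, and we take any vector of $U$ outside
$u^\perp\cup v^\perp$. If $N$ is even, then $\Sigma=U=e^\perp$. Take $w\in U$
congruent to neither $u$ nor $v$ modulo $\spn e$. As $(z,e)\ne0$, there is just
one $t\in\FF$ for which $w+te$ is not adjacent to $u$, and likewise for $v$.
Since $|\FF|>2$, some $w+te$ is adjacent to both.
\end{proof}

\section{Generating sets}\label{sec:gen}

We begin with the hyperbolic Grassmannians, and so with the dual polar spaces.

\begin{proposition}\label{prop:hyp}
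If $|\KK|>2$ and $0\le2k\le N$, then $\Delta_k(V)$ is generated by $d(N,k)$
points.
\end{proposition}

\begin{proof}
We use induction on $N$ and may assume $k\ge1$. Let $U$ be a split hyperplane,
and let $\cG$ be a set of $d(N-1,k-1)$ points generating $\Delta_{k-1}(U)$.
Every $X\in\cP_k(V)$ contains a member of $\cP_{k-1}(U)$. Indeed, any
$(k-1)$-space of $X\cap U$ will do unless $0\ne\Rad U\subseteq X$, and in that
case $X\subseteq U$ and we take a complement of $\Rad U$ in $X$. By
Lemma~\ref{lem:full}, it therefore suffices to choose $d(N,k)$ points whose span
makes every $A\in\cG$ full.

If $N>2k$, choose $d(N-1,k)$ generators of $\Delta_k(U)$ and, for each
$A\in\cG$, one point that contains $A$ and does not lie in $U$. Then $A$ is full
by Lemma~\ref{lem:point}, applied to $U_A\subset V_A$. The number of points is
given by \eqref{eq:pascal}.

If $N=2k$, the residue of each $A\in\cG$ is a line. In the unitary case choose
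two points on each of these lines. In the symplectic case, where $U=e^\perp$,
choose $d(2k-2,k-1)$ generators of the residue of $\spn e$. This supplies the
point $A+\spn e$ on each of the lines, and we choose one more on each. The
number of points is given by \eqref{eq:middle}.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $N=2n$ and $0\le k<n$. Assume that $|\KK|>2$, and that $\Char(\FF)\ne2$ in
the symplectic case. Then $\Gamma_k(V)$ is generated by $d(2n,k)$ points.
\end{proposition}

\begin{proof}
We use induction on $k$. By Proposition~\ref{prop:frame} we may assume $k\ge2$.
Write $V=W\perp\spn{e,f}$ with $e,f$ a hyperbolic pair. Using
Proposition~\ref{prop:hyp} for (a) and induction for (b) and (c), choose
\begin{itemize}
\item[(a)] $d(2n-2,k)$ generators of $\Delta_k(W)$;
\item[(b)] $d(2n-2,k-1)$ generators of each of the residues of $\spn e$ and
$\spn f$ in $\Gamma_k(V)$, both being copies of $\Gamma_{k-1}(W)$;
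\item[(c)] for each of $d(2n-2,k-2)$ generators $M$ of $\Gamma_{k-2}(W)$, one
point $X$ with $X\cap W=M$ (such points are described in Step~2).
\end{itemize}
By \eqref{eq:pascal}, applied twice, these are at most $d(2n,k)$ points. Let
$\cS$ be the subspace of $\Gamma_k(V)$ that they generate.

\emph{Step 1: $\cS$ contains every point $X$ with $\dim(X\cap W)\ge k-1$.}
Suppose that $\cS$ contains two points of a line $\ell(A,H)$ of $\Delta_k(W)$.
By (b) it also contains $A+\spn e$ and $A+\spn f$. So it contains all of
$\ell(A,H)$, by Proposition~\ref{prop:frame} applied to $H\perp\spn{e,f}$. Now
(a) gives $\cP_k(W)\subseteq\cS$. Hence, for every $A\in\cP_{k-1}(W)$, the
subspace $\cS$ contains the points of a hyperbolic basis of
$V_A=W_A\perp\spn{e,f}$, and $A$ is full by Proposition~\ref{prop:frame}. This
proves Step~1. In particular, $\cS$ contains all points lying in $e^\perp$ or in
$f^\perp$.

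\emph{Step 2: for $M\in\cP_{k-2}(W)$, the subspace $\cS$ contains all or none of
the points $X$ with $X\cap W=M$.}
Passing to $V_M$, we may assume that $M=0$ and $k=2$; the Witt index of $W$ is
still at least $2$. The points in question are
\[
X(u,v)=\spn{e+u,\,f-v},\qquad u,v\text{ a hyperbolic pair in }W.
\]
Suppose that $X(u,v)\in\cS$, and put $A=\spn{e+u}$. Extend the images of $e$ and
$f-v$ to a hyperbolic basis of $V_A$. All its members except $f-v$ are
orthogonal to $e$, so all of them give points of $\cS$. By
Proposition~\ref{prop:frame}, $A$ is full. In the same way $\spn{f-v}$ is full.
Thus membership of $X(u,v)$ in $\cS$ is unaffected by changing $u$ alone or $v$
alone. If $u,u'\in W$ span a t.i.\ $2$-space, then some $v$ forms a hyperbolic
pair with both, so we can move from $u$ to $u'$. As $W$ has Witt index at least
$2$, any two of its non-zero isotropic vectors are linked by such moves.

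\emph{Step 3.} Let $\cT$ be the set of $M\in\cP_{k-2}(W)$ for which the answer
in Step~2 is ``all''. Consider a line of $\Gamma_{k-2}(W)$. Its points are
hyperplanes of a t.i.\ $(k-1)$-space $B\subseteq W$. Since $k-1<n-1$, there is a
hyperbolic pair $u,v$ in $W\cap B^\perp$. As $M$ runs through the line,
$M+\spn{e+u,f-v}$ runs through a line of $\Gamma_k(V)$, and it meets $W$ in $M$.
So $\cT$ is a subspace of $\Gamma_{k-2}(W)$, and (c) gives $\cT=\cP_{k-2}(W)$.
Every point meets $W$ in dimension at least $k-2$, so $\cS=\cP_k(V)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unitary} and~\ref{thm:symplectic}]
The generating rank is at least $d(2n,k)$ by \eqref{eq:lower} and
Proposition~\ref{prop:lower}. For $k=1$, the reverse inequality is
Proposition~\ref{prop:frame}, or is trivial if $n=1$, when the geometry is a
single line. For $k\ge2$ the hypotheses give $|\KK|>2$. The reverse inequality
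is then Proposition~\ref{prop:hyp} if $k=n$, and Proposition~\ref{prop:iso} if
$k<n$.
\end{proof}

It follows that the Grassmann embedding maps each of these generating sets to a
basis of $E_k(V)$. Propositions~\ref{prop:lower} and~\ref{prop:hyp} also show
that $\Delta_k(V)$ has generating rank $d(N,k)$ whenever $|\KK|>2$. In
particular, they recover the result of~\cite{Co98,DePa} on symplectic dual polar
spaces over every field other than $\FF_2$.

\end{document}
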